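\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\mathbb{R}^{\times}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\git}{/\!\!/}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\bf Contact reductions without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
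\noindent We prove a contact Marsden-Weinstein-Meyer theorem for an arbitrary Lie group action on a precontact manifold and an arbitrary value of the moment map. No properness, freeness, regularity or transversality is assumed. The reduced space is a canonical Hausdorff quotient of the semistable part of the level set, and for a non-conical coadjoint orbit this part is the whole level set. The reduced space is partitioned, in a locally trivial way, into smooth manifolds which are contact or locally conformally symplectic. Examples show that the second kind cannot be avoided. For actions on contact manifolds with reductive, possibly noncompact, isotropy and a good space of closed orbits, we prove that the pieces are all contact and form a locally finite family, provided that all points are semistable. For free and proper actions on contact manifolds we recover the reduction of Grabowska and Grabowski.
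\end{abstract}

\section{Introduction}

The theorem of Marsden, Weinstein and Meyer \cite{MW,Meyer} removes a symmetry from a Hamiltonian system by fixing the momentum and passing to an orbit space. Its contact version was put in an intrinsic form by Grabowska and Grabowski \cite{GG}, who work on the symplectic cover $\tau:P\to M$ of a contact manifold $(M,C)$. An action of a Lie group $G$ by contactomorphisms has a canonical moment map $J:P\to\g^*$. For $\mu\in\g^*$ put $M_\mu=\tau(J^{-1}(\mu))$, and let $K=G^0_{[\mu]}$ be the connected Lie subgroup with the Lie algebra
$$\fk=\{\xi\in\ker(\mu)\mid \mathrm{ad}^*_\xi(\mu)\in\R\mu\}$$
(see \cite{dL} for the choice of this group). Their main theorem \cite[Theorems 1.1 and 6.4]{GG} says that $M_\mu/K$ is a contact manifold if $\mu$ is weakly regular, $M_\mu$ is transversal to $C$, and $K$ acts on $M_\mu$ freely and properly. There is also a precontact version, with a constant rank condition.

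\medskip
Regularity and freeness have been relaxed before. Following the symplectic theory \cite{SL,BL}, Lerman and Willett \cite{LW} stratified the zero-level quotient of a proper action on a co-oriented contact manifold. Willett \cite{W} treated other values, assuming properness and the existence of a suitable slice in $\g^*$. The groupoid reduction of Zambon and Zhu \cite{ZZ}, which yields contact or locally conformally symplectic manifolds, requires a free and proper action.

Properness, however, fails in very ordinary situations. For a compact $G$ the group $K$ need not be closed, and for a torus of dimension at least two it is closed only on countably many lines in $\g^*$. A noncompact group never acts properly on a nonempty zero level in a closed contact manifold. One can keep the orbit space as a diffeological or derived object \cite{BWZ,Lin,Sh}, but in general it is then neither Hausdorff nor made of manifolds. In this paper we show that a reduction to ordinary manifolds is always possible.

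\medskip
The orbit space itself cannot serve this purpose. Indeed, every closed subset $A$ of a closed co-oriented contact manifold is of the form $M_0/\R$: take the flow of a Hamiltonian which vanishes exactly on $A$, and to infinite order. We therefore let the reduced dynamics define the quotient. Roughly, an \emph{observable} is a contact Hamiltonian which generates a flow on the orbit space of the level set (Definition \ref{obs}). A point of $M_\mu$ is \emph{semistable} if some observable does not vanish over it, and $M^s_\mu$ denotes the set of such points. The \emph{reduced space} is the topological quotient
$$\pi:M^s_\mu\longrightarrow M[\mu]$$
in which two points are identified if the values of all observables over them agree up to a common factor. We call $\mu$ \emph{non-conical} if it does not vanish on its isotropy algebra $\g_\mu$. This holds for every $\mu\ne0$ if $G$ is compact, and for every non-nilpotent $\mu$ if $G$ is semisimple.

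\begin{theorem}\label{A}
Let a Lie group $G$ act by contactomorphisms on a precontact manifold $(M,C)$, and let $\mu\in\g^*$ be arbitrary. Then $M^s_\mu$ is open and $K$-invariant in $M_\mu$, the map $\pi$ is $K$-invariant, and $M[\mu]$ is Hausdorff. Moreover, $M[\mu]$ has a canonical partition into pieces, and the following hold.
\begin{enumerate}
\item Every piece is a connected smooth manifold, continuously included in $M[\mu]$. It carries a canonical contact structure if its dimension is odd, and a canonical locally conformally symplectic structure if its dimension is even.
\item The partition is locally trivial. Every point of a piece $N$ has a neighbourhood homeomorphic to a product $B\times T$, where $B$ is a ball in $N$ and every $B\times\{m\}$ lies in one piece. The closure of a piece is a union of pieces.
\item Every complete $G$-invariant contact vector field on $M$ induces a continuous flow on $M[\mu]$. This flow preserves the pieces and is Hamiltonian on each of them, with the induced Hamiltonian.
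\item If $\mu$ is non-conical, then $M^s_\mu=M_\mu$.
\end{enumerate}
\end{theorem}

\noindent As in \cite{Kir}, a locally conformally symplectic structure is a family of local symplectic forms which differ on overlaps by locally constant nonzero factors.

The next two theorems compute $M[\mu]$. Let $\cK$ be the group of contactomorphisms generated by $K$ and by the flows of compactly supported vector fields in the characteristic distribution of $C$. On a contact manifold, $\cK$-orbits are just $K$-orbits. We say that an orbit space \emph{is a manifold} if it has a manifold structure for which the projection is a submersion.

\begin{theorem}\label{B}
In the situation of Theorem \ref{A}, let $\mu$ be weakly regular, and put $\Sigma=\{y\in M_\mu\mid \sT_yM_\mu\subset C_y\}$.
\begin{enumerate}
\item No point of $\Sigma$ is semistable, and $C\cap\sT M_\mu$ is a precontact structure on every component of $M_\mu\setminus\Sigma$. It descends to a precontact structure on $(M_\mu\setminus\Sigma)/K$ whenever this space is a manifold.
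\item If $M_\mu/\cK$ is a manifold without isolated points, then $\Sigma=\emptyset$, $M^s_\mu=M_\mu$, and $M[\mu]=M_\mu/\cK$. The pieces are the connected components, with the contact structure $\sT\pi(C\cap\sT M_\mu)$.
\item If $M_\mu$ is compact, then the observables are all smooth $\cK$-invariant $1$-homogeneous functions on $\tau^{-1}(M_\mu)$.
\end{enumerate}
\end{theorem}

\noindent This contains the contact theorem of \cite{GG}, and also the precontact one wherever $C\cap\sT M_\mu$ is a field of hyperplanes (cf. Example \ref{tang}).

At singular values we replace compact isotropy groups by reductive ones. The \emph{reductive actions} of Definition \ref{red} include all proper actions, and at $\mu=0$ also all actions of real reductive groups on closed invariant submanifolds of rational representations.

\begin{theorem}\label{C}
Let $(M,C)$ be contact, let $\mu$ be arbitrary, and suppose that the action of $K$ is reductive along $M_\mu$. Then $M^s_\mu=M_\mu$ if and only if $K_y$ acts trivially on $\tau^{-1}(y)$ for every $y$ whose orbit is closed in $M_\mu$. This holds if $\mu$ is non-conical or $K$ preserves a contact form. When it holds:
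\begin{enumerate}
\item $M[\mu]$ is the space $M_\mu\git K$ of closed orbits;
\item near a closed orbit $Ky$, the space $M[\mu]$ is homeomorphic to a neighbourhood of the origin in $(\Phi^{-1}(0)\git K_y)\times\R$, where $\Phi$ is the quadratic moment map of a symplectic representation of $K_y$;
\item the pieces are the connected components of the sets of closed orbits with a given conjugacy class of isotropy groups. They are locally closed, form a locally finite family, and are all contact.
\end{enumerate}
\end{theorem}

Several of the ideas we use are classical. Reduction by means of Hamiltonians compatible with a constraint goes back to Dirac; see \cite{SW,ACG}. For proper actions, strata are recovered from Hamiltonian flows in \cite{SL,CS,OR}. Our construction of charts follows Sussmann's orbit theorem \cite{Sus}. Its extension in \cite{Sn} concerns spaces which embed locally in Euclidean spaces. We have no such embedding, and use the finite rank of the Poisson bracket instead. The two kinds of pieces are those found by Kirillov \cite{Kir} for transitive local Lie algebras, and the notion of semistability is borrowed from geometric invariant theory. The local model in Theorem \ref{C} is the one of \cite{LW} with the compact isotropy group replaced by a reductive one. Complex symplectic analogues are in \cite{Los,Mar}.

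\medskip
Section 2 fixes the notation, and Section 3 introduces observables. Theorem \ref{A} is proved in Section 4. Section 5 contains the proof of Theorem \ref{B}, together with examples which show the limits of Theorem \ref{A}. Theorem \ref{C} is proved in Section 6.

\section{Precontact manifolds and moment maps}

Manifolds are Hausdorff and second countable. We recall what we need from \cite[Sections 2--4 and 6]{GG}. A field of hyperplanes $C$, locally $C=\ker(\eta)$, is \emph{precontact} if $\xd\eta|_C$ has constant rank. The kernel $\chi(C)$ of this form is the \emph{characteristic distribution}. Locally, $M$ is the product of a contact manifold and a leaf of $\chi(C)$. A precontact structure descends along any surjective submersion with connected fibers tangent to $\chi(C)$, and the result is contact if the fibers are the leaves.

The nonzero covectors annihilating $C$ form a principal $\Rt$-bundle $\tau:P\to M$. It carries the Liouville form $\theta$, the presymplectic form $\omega=\xd\theta$ with kernel $\chi(\omega)$, and the Euler vector field $\nabla$, with $i_\nabla\omega=\theta$. Conversely, a principal $\Rt$-bundle with a $1$-homogeneous closed $2$-form of constant rank, whose kernel nowhere contains $\nabla$, arises in this way from a precontact structure on the base \cite[Theorem 2.17]{GG}. One has $\chi(C)=\sT\tau(\chi(\omega))$, and $C$ is contact if and only if $\omega$ is symplectic.

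Local contactomorphisms and contact vector fields have unique lifts to $P$ which commute with $\Rt$ and preserve $\theta$. We denote the lifts by the same letters. The \emph{Hamiltonian} of a contact vector field $X$ is $H=\theta(X)$, and $i_X\omega=-\xd H$. Locally on $M$, every $1$-homogeneous function annihilated by $\chi(\omega)$ is such a Hamiltonian. Vector fields in $\chi(C)$ are contact with the Hamiltonian zero, and their lifts span $\chi(\omega)$.

For $\xi\in\g$, let $\hat\xi$ be the generator of the action of $\exp(t\xi)$. The equivariant moment map is given by $\langle J,\xi\rangle=H_\xi=\theta(\hat\xi)$, and
\begin{equation}\label{br}
\omega(\hat\xi,\hat\xi')=\hat\xi(H_{\xi'})=-H_{[\xi,\xi']}.
\end{equation}
We fix $\mu$ and put
$$Z=\tau^{-1}(M_\mu)=J^{-1}(\Rt\mu),\qquad \fn=\ker(\mu).$$
Thus $Z$ is defined by the equations $H_\xi=0$, $\xi\in\fn$, together with the open condition $J\neq0$ if $\mu\ne0$. The algebra $\fk$ is the kernel of the form $\mu([\cdot,\cdot])$ on $\fn$, so this form is nondegenerate on any complement $\fm$ of $\fk$ in $\fn$. The group $\cK$ preserves $Z$. We write $[x]$ for the $\cK$-orbit of $x\in Z$, and regard $Z/\cK$ merely as a set.

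\section{Reduced Hamiltonian dynamics}

A \emph{local symmetry} is a contactomorphism $\varphi:U\to U'$ between open subsets of $M$ such that $\varphi(U\cap M_\mu)=U'\cap M_\mu$. It \emph{covers} a bijection $g$ of $Z/\cK$ if $[\varphi(x)]=g[x]$ for all $x\in Z$ over $U$. The elements of $\cK$ cover the identity.

\begin{definition}\label{obs}
An \emph{observable} is a function $H:Z\to\R$, together with a one-parameter group $\psi_t$ of bijections of $Z/\cK$, which has a local generator at every $y\in M_\mu$. A \emph{local generator} at $y$ is a contact vector field $X$ defined near $y$ such that, for some neighbourhood $U$ of $y$ and some $\ep>0$,
\begin{enumerate}
\item $\theta(X)=H$ on $Z\cap\tau^{-1}(U)$;
\item for $|t|<\ep$, the time-$t$ flow of $X$ on $U$ is a local symmetry covering $\psi_t$.
\end{enumerate}
We denote by $\cA$ the linear span of the functions $H$, and by $\cG$ the group generated by all the $\psi_t$.
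\end{definition}

\noindent We often refer to $H$ alone as an observable. It is continuous and $1$-homogeneous.

\begin{example}\label{inv}
A complete contact vector field whose flow preserves $M_\mu$ and normalizes $\cK$ defines an observable. This applies to every complete $G$-invariant contact vector field, since its flow preserves $J$. It also applies to $\hat\zeta$ for $\zeta\in\g_\mu$.
\end{example}

\begin{proposition}\label{lift}
\begin{enumerate}
\item Every observable $H$ is $\cK$-invariant.
\item If $g\in\cG$ and $g[x]=[x']$, then some local symmetry covering $g$ maps $x$ to $x'$.
\item If $(H,\psi_t)$ is an observable and $g\in\cG$, then so is $(H\circ g^{-1},g\psi_tg^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X$ be a local generator and $\xi\in\fk$. The function $H_\xi$ vanishes on $Z$, and the flow of $X$ preserves $Z$. Hence $\hat\xi(\theta(X))=-X(H_\xi)=0$ on $Z$. The function $\theta(X)$ is also annihilated by $\chi(\omega)$. So $H$ is constant along the flows which generate $\cK$.

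(2) The bijections with the stated property form a group, so it suffices to treat $\psi_t$. We may compose with elements of $\cK$, so we only need to show that $\psi_t$ is covered by some local symmetry defined near $x$. Let $I\ni0$ be the set of times for which this is true. Given $t_0\in\R$, choose $x_0$ in the class $\psi_{t_0}[x]$, and let $\varphi_s$, $|s|<\ep$, be the flow of a local generator at $\tau(x_0)$. Composing with an element of $\cK$ and then with $\varphi_s$ or $\varphi_s^{-1}$, we see that $t_0\in I$ if and only if $t_0+s\in I$. Thus $I$ is open and closed, and $I=\R$.

(3) Push the local generators forward by the local symmetries from (2).
\end{proof}

Let $p:Z\to\cA^*$ be the evaluation map into the algebraic dual, and put
$$Z^s=Z\setminus p^{-1}(0),\qquad M^s_\mu=\tau(Z^s),\qquad P[\mu]=p(Z^s),\qquad M[\mu]=P[\mu]/\Rt .$$
The last two spaces carry the quotient topologies. The set $M^s_\mu$ is open and $\cK$-invariant, and the projection $\pi:M^s_\mu\to M[\mu]$ is $\cK$-invariant. Given two distinct points of $M[\mu]$, some $F_0\in\cA$ vanishes at neither of them, and then some ratio $F/F_0$ separates them. Hence $M[\mu]$ is Hausdorff.

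By Proposition \ref{lift}, the group $\cG$ acts linearly on $\cA^*$ and preserves $P[\mu]$. The \emph{pieces} of $M[\mu]$ are, by definition, its $\cG$-orbits.

\medskip
We shall repeatedly use the following observation. Let $g_t=\psi^1_{t_1}\cdots\psi^k_{t_k}$ be a product of flows of observables, and let $t^0\in\R^k$. Then
\begin{equation}\label{shift}
g_t=\tilde\psi^1_{t_1-t^0_1}\cdots\tilde\psi^k_{t_k-t^0_k}\,g_{t^0},
\end{equation}
where the $\tilde\psi^i$ are flows of conjugate observables. So, near any $(t^0,x^0)\in\R^k\times Z$, the family $g_t$ is covered by a smooth family $\varphi_t$ of local symmetries. Each partial derivative $\partial_{t_i}\varphi_t(x)$, for $x\in Z$, is the value of a local generator of an observable.

In particular, for $F\in\cA$ the function $(t,x)\mapsto F(g_t[x])$ is locally the restriction of a smooth function. The product of a quotient map with the identity of $\R^k$ is a quotient map. It follows that $(t,n)\mapsto g_tn$ is continuous on $\R^k\times P[\mu]$ and on $\R^k\times M[\mu]$, and that the $t$-derivatives of $F(g_tn)$ are continuous in $(t,n)$.

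\section{Contact reduction for arbitrary actions}

\subsection{Symplectic orbits in the reduced cover}

Let $n=p(x)\in P[\mu]$. For observables $(H,\psi_t)$ and $F$ with local generators $X_H$ and $X_F$ at $\tau(x)$, put
\begin{equation}\label{pb}
\{H,F\}(n)=\frac{\xd}{\xd t}\Big|_{t=0}F(\psi_tn)=\omega_x(X_H,X_F).
\end{equation}
The middle expression depends only on $n$, not on $x$, and is linear in the function $F$. The last one is skew-symmetric. Hence \eqref{pb} extends to a skew-symmetric bilinear form on $\cA$, of rank at most the rank of $\omega$. We put
$$v_H(n)=\{H,\cdot\}(n)\in\cA^*,\qquad E_n=\{v_H(n)\mid H\in\cA\}.$$
The space $E_n$ has finite even dimension, and $gE_n=E_{gn}$ for $g\in\cG$.

\begin{proposition}\label{orb}
Every $\cG$-orbit $O\subset P[\mu]$ is canonically a connected manifold, continuously included in $P[\mu]$, with $\sT_nO=E_n$. The formula
$$\omega_O(v_H,v_F)=\{H,F\}$$
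defines a symplectic form on $O$. For every observable $(H,\psi_t)$, the function $H$ is smooth on $O$, and $\psi_t$ is its Hamiltonian flow.
\end{proposition}

\begin{proof}
Let $d=\dim E_n$ for $n\in O$. Call $\Psi(t)=\psi^1_{t_1}\cdots\psi^k_{t_k}n$, where $n\in O$, a \emph{flow map}. By \eqref{shift}, $F\circ\Psi$ is smooth for all $F\in\cA$. So $\Psi$ has a derivative $\xd\Psi_t:\R^k\to\cA^*$, and its image lies in $E_{\Psi(t)}$. In particular, every flow map has rank at most $d$.

\medskip\noindent\emph{Charts.} For $n\in O$, choose observables $(H_i,\psi^i)$, $i=1,\dots,d$, such that the $v_{H_i}(n)$ form a basis of $E_n$. Then the matrix $\{H_i,H_j\}(n)$ is invertible. Let $\Psi_n$ be the corresponding flow map, and put $\kappa=(H_1,\dots,H_d)$. The map $\kappa\Psi_n$ is an open embedding on a ball $B_n\subset\R^d$ about $0$. We claim that every flow map $\Psi$ with $\Psi(u_0)=n$ satisfies
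\begin{equation}\label{fact}
\Psi=\Psi_n\circ(\kappa\Psi_n)^{-1}\circ\kappa\Psi\qquad\text{near }u_0 .
\end{equation}
To see this, consider the flow map $\Xi(t,u)=\psi^1_{t_1}\cdots\psi^d_{t_d}\Psi(u)$. The functions $(\kappa\Xi,u)$ are coordinates near $(0,u_0)$. There $\kappa\Xi$ has rank $d$, while $\Xi$ has rank at most $d$, so the two derivatives have the same kernel. On a coordinate box, every $F\circ\Xi$ is therefore a function of $\kappa\Xi$ alone. Since $\Xi(t,u_0)=\Psi_n(t)$ and $\Xi(0,u)=\Psi(u)$, we obtain \eqref{fact}.

Take the injective maps $\Psi_n|_{B_n}$ as parametrizations. If two of them pass through a point $n'$, then by \eqref{fact} both factor locally and smoothly through $\Psi_{n'}$. Both have rank $d$, so the factors are local diffeomorphisms. We have thus obtained a smooth atlas. The flow maps and the functions $F\in\cA$ are smooth for it, and it does not depend on the choices, up to compatibility. It follows that $O$ is connected and Hausdorff, that its inclusion in $P[\mu]$ is continuous, and that $\sT_nO=E_n$. The flow $\psi_t$ of an observable $H$ is smooth on $O$, with the generator $v_H$.

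\medskip\noindent\emph{Second countability.} For a $d$-tuple $\kappa$ of observables, let $O_\kappa\subset O$ be the set where $\det(\{H_i,H_j\})\ne0$. The sets $p^{-1}(O_\kappa)$ form an open cover of the second countable space $p^{-1}(O)\subset Z$. So countably many $O_\kappa$ cover $O$. On $O_\kappa$ the map $\kappa$ is a local diffeomorphism into $\R^d$, so every component of $O_\kappa$ is second countable by the Poincar\'e--Volterra theorem. Each of the components in our cover then meets only countably many others. Since $O$ is connected, there are countably many in all.

\medskip\noindent\emph{The symplectic form.} The form $\omega_O$ is well defined and nondegenerate by the definition of $E_n$, and $i_{v_H}\omega_O=-\xd H$. By \eqref{shift}, a flow map $\Psi$ has smooth local lifts $\tilde\Psi$ to $P$, with values in $Z$, whose partial derivatives are values of local generators. Formula \eqref{pb} gives $\Psi^*\omega_O=\tilde\Psi^*\omega$. Hence $\omega_O$ is smooth and closed.
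\end{proof}

\subsection{Contact and locally conformally symplectic pieces}

\begin{proof}[Proof of Theorem \ref{A}]
The assertions preceding the list were proved in Section 3.

\medskip\noindent(1) Multiplication by $s\in\Rt$ commutes with $\cG$. It maps an orbit $O$ diffeomorphically onto the orbit $sO$, and it pulls $\omega_{sO}$ back to $s\,\omega_O$. The piece under $O$ is $N=O/\Lambda$, where $\Lambda=\{s\in\Rt\mid sO=O\}$. The condition $n\in E_n$ is $\cG$-invariant, so there are two cases.

Suppose first that $n\in E_n$ on $O$. Then $\nabla_O(n)=n$ is a vector field on $O$. It is smooth because $\nabla_O(F)=F$ for all $F\in\cA$, and for the same reason its integral curves are of the form $t\mapsto e^tn$. Thus $\Lambda$ contains a neighbourhood of $1$, hence all positive reals. Consequently, $\Rt$ acts smoothly on the manifold $O\cup(-O)$. This is a principal bundle over $N$, trivialized over $\{F\ne0\}$ by the function $F$, and its symplectic form is $1$-homogeneous. So $N$ is a contact manifold. The Liouville form $\theta_O=i_{\nabla_O}\omega_O$ is determined by
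\begin{equation}\label{liou}
\theta_O(v_H)=H .
\end{equation}

Suppose now that $n\notin E_n$ on $O$, and choose $F_0\in\cA$ with $F_0(n)\neq0$. A vector of $E_n$ which annihilates all ratios $F/F_0$ is proportional to $n$, hence zero. So suitable ratios are coordinates on a neighbourhood $U$ of $n$ in $O$. It follows that $sU\cap U=\emptyset$ for $s\in\Lambda\setminus\{1\}$. Therefore $N$ is a manifold and $O\to N$ is a covering. The deck transformations multiply $\omega_O$ by constants, so $N$ is locally conformally symplectic.

In both cases $N$ is second countable, and it is Hausdorff because it injects continuously into $M[\mu]$.

\medskip\noindent(2) Let $m_0\in N$ and $j=\dim N$. Choose $j$ observables whose flows have independent velocities at $m_0$, and put $g_t=\psi^1_{t_1}\cdots\psi^j_{t_j}$. In both cases above there are ratios $f=(F_1/F_0,\dots,F_j/F_0)$ which vanish at $m_0$ and are coordinates on $N$ near $m_0$. The map
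$$\Theta(t,m)=f(g_t^{-1}m)$$
and its derivative $\partial_t\Theta$ are continuous near $(0,m_0)\in\R^j\times M[\mu]$, and $\partial_t\Theta(0,m_0)$ is invertible. We apply the contraction principle, with $m$ as a parameter in a topological space. It gives a ball $B'$ about $0$ and an open neighbourhood $U$ of $m_0$ such that, for $m\in U$, the equation $\Theta(t,m)=0$ has exactly one solution $t(m)\in B'$, depending continuously on $m$.

Consequently, $(t,m')\mapsto g_tm'$ is a homeomorphism from the open set
$$\{(t,m')\in B'\times f^{-1}(0)\mid g_tm'\in U\}$$
onto $U$, with the inverse $m\mapsto(t(m),g_{t(m)}^{-1}m)$. Its restriction to a small product neighbourhood $B\times T$ of $(0,m_0)$ is the required trivialization. Finally, $\cG$ acts by homeomorphisms, so the closure of a piece is $\cG$-invariant.

\medskip\noindent(3) This follows from Example \ref{inv} and Proposition \ref{orb}: on the piece $N$ the flow is induced by the Hamiltonian flow of $H|_O$.

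\medskip\noindent(4) Choose $\zeta\in\g_\mu$ with $\mu(\zeta)\ne0$. The function $H_\zeta$ is an observable by Example \ref{inv}, and it vanishes nowhere on $Z$.
\end{proof}

\section{Weakly regular values}

In this section $\mu$ is weakly regular, i.e., $J^{-1}(\mu)$ is a submanifold with the tangent spaces $\ker(\sT_xJ)$. Then $Z$ and $M_\mu$ are submanifolds, and
$$\sT_xZ=(\sT_xJ)^{-1}(\R\mu)=\hat\fn(x)^\omega,\qquad (\sT_xZ)^\omega=\hat\fn(x)+\chi(\omega)_x .$$
By \eqref{br}, the kernel of $\omega|_Z$ is $D=\hat\fk+\chi(\omega)$, as in \cite[Theorem 6.2]{GG}. Its rank is automatically locally constant. Indeed, \eqref{br} also gives $(\sT_xZ)^\omega=D_x\oplus\hat\fm(x)$ with $\hat\fm(x)\simeq\fm$, and hence
\begin{equation}\label{rank}
\dim D_x=\operatorname{codim}_xZ+\dim\chi(\omega)_x-\dim\fm .
\end{equation}
The group $\cK$ is generated by flows of vector fields which span $D$ along $Z$. So the leaves of $D$ are the $\cK$-orbits in $Z$.

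\begin{proposition}\label{ext}
Let $F$ be a smooth $\cK$-invariant $1$-homogeneous function on $Z$. Near every point of $M_\mu$ there is a contact vector field tangent to $M_\mu$ whose Hamiltonian restricts to $F$.
\end{proposition}

\begin{proof}
Write $M$ locally as the product of a contact manifold and a characteristic leaf. Then $Z$, $F$ and all $H_\xi$ are pulled back from the cover of the first factor, so $F$ extends locally to a Hamiltonian $\tilde F$. Let $(\xi_i)$ be a basis of $\fm$. By \eqref{br}, the system
$$\hat\xi_j(\tilde F)=\sum_ic_i\,\hat\xi_j(H_{\xi_i})$$
has a unique solution near $Z$. The functions $c_i$ are $0$-homogeneous and constant along $\chi(\omega)$. Hence $F'=\tilde F-\sum_ic_iH_{\xi_i}$ is a Hamiltonian which equals $F$ on $Z$. On $Z$ we have $\hat\xi(F')=0$ for $\xi\in\fm$ by construction, and for $\xi\in\fk$ by the invariance of $F$. Along $Z$, a contact vector field with the Hamiltonian $F'$ therefore lies in $\hat\fn^\omega=\sT Z$.
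\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Since $\theta=i_\nabla\omega$, we have $\tau(x)\in\Sigma$ if and only if $\nabla(x)\in D_x$. At such a point every observable satisfies $H=\nabla(H)=0$. Over the complement of $\Sigma$, the form $\omega|_Z$ has locally constant rank by \eqref{rank}, and its kernel does not contain $\nabla$. So $C\cap\sT M_\mu$ is precontact there, with the characteristic distribution $\sT\tau(D)$. The $K$-orbits are connected and tangent to this distribution, which gives the last assertion.

\medskip\noindent(2) Put $N=M_\mu/\cK$. The $\cK$-orbit of $\tau(x)$ has dimension $\dim D_x$ if $\tau(x)\notin\Sigma$, and $\dim D_x-1$ otherwise. The fibers of a submersion have locally constant dimension, so $\Sigma$ is open. Over $\Sigma$ we then have $\theta|_Z=0$, hence $\omega|_Z=0$ and $D=\sT Z$. The orbits in $\Sigma$ are thus open and give isolated points of $N$. It follows that $\Sigma=\emptyset$, and by (1) the structure $C\cap\sT M_\mu$ descends to a contact structure on $N$.

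Restriction of covectors to $M_\mu$ identifies $Z$ with the pull-back of the symplectic cover $P_N$ of $N$. Hence $Z/\cK=P_N$, and $\theta|_Z$ is the pull-back of the Liouville form of $P_N$. Let $F$ be the Hamiltonian of a compactly supported contact vector field on $N$. The vector fields $X$ from Proposition \ref{ext} satisfy $i_X(\omega|_Z)=-\xd F$, so they project onto the Hamiltonian vector field of $F$ on $P_N$. Thus $F$ is an observable. Observables of this kind have no common zero and separate the points of $P_N$, and their flows act transitively on the components of $N$. In view of \eqref{liou}, this proves (2).

\medskip\noindent(3) Every observable is smooth on $Z$, invariant and $1$-homogeneous. Conversely, let $F$ be such a function. Restrict the vector fields $X$ from Proposition \ref{ext} to $Z$, and glue them by a partition of unity on $M_\mu$. We get an $\Rt$-invariant vector field $Y$ on $Z$ with $i_Y(\omega|_Z)=-\xd F$. It is complete because $M_\mu$ is compact. Its flow preserves $\omega|_Z$, so it permutes the leaves of $D$ and induces a one-parameter group $\psi_t$ on $Z/\cK$. Each $X$ differs from $Y$ by a section of $D$, so the two have the same projection to a local leaf space. Hence the $X$ are local generators of $(F,\psi_t)$.
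\end{proof}

The following examples show that the features which distinguish Theorem \ref{A} from the classical statement occur already at regular values.

\begin{example}[Even-dimensional pieces]
Let the $2$-torus $G$ act on the standard contact sphere in $\mathbb C^a\times\mathbb C^b$ by scalar multiplication in the two factors, and let $\mu=(1,\sqrt2)$. Then $M_\mu=S^{2a-1}\times S^{2b-1}$, and $K$ is dense in $G$. Every continuous $K$-invariant map from $M_\mu$ to a Hausdorff space factors through $\mathbb{CP}^{a-1}\times\mathbb{CP}^{b-1}$. By Theorem \ref{B}(3), this manifold is $M[\mu]$. It is a single piece, since the commuting group $U(a)\times U(b)$ acts on it transitively.
\end{example}

\begin{example}[Suspensions]
Let a countable group act by contactomorphisms on a contact manifold $N$. Write it as a quotient of a discrete free subgroup $\Gamma$ of $G=SL(2,\R)$, and let $\Gamma$ act on $G$ by right translations. With the diagonal $\Rt$-action, $P=(\sT^*G\times P_N)/\Gamma$ is the symplectic cover of a contact manifold $M$, on which $G$ acts by left translations. The value $0$ is regular, and $Z/G=P_N/\Gamma$. Every observable is a $\Gamma$-invariant Hamiltonian on $P_N$, and every such Hamiltonian with a complete flow is an observable.

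(a) Let $N=(\R^4\setminus\{0\})\times\R$ with the contact form $\xd z+\frac12\omega_0(v,\xd v)$, where $\omega_0$ is the standard symplectic form. Take the group generated by $(v,z)\mapsto(2v,4z)$ and $(v,z)\mapsto(v,z+1)$. It contains a dense group of translations in $z$. So the invariant Hamiltonians are given by the functions $h(v)$ with $h(2v)=4h(v)$, and their flows are complete. Here $M[0]=S^1\times S^3$ is a single piece, and it admits no symplectic form.

(b) Let $N$ be the projectivized cotangent bundle of a connected Lie group $A$, with the action of a countable dense subgroup of $A$ by left translations. Then $M[0]=\mathbb P(\mathfrak a^*)$, and the pieces are the projectivized coadjoint orbits. For $A=SL(2,\R)$ they are a disc, a circle and a M\"obius band, so both kinds occur together. For $A=\R^2$ there are uncountably many pieces. For $A=\R\ltimes\mathbb C^2$, with $\R$ acting by rotations of incommensurable frequencies, some pieces are not locally closed.
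\end{example}

\begin{example}[Points which are not semistable]\label{tang}
Let $M=\R^4$ with $C=\ker(\xd z-p\,\xd q)$, and let $G=\R$ act by
$$t\cdot(z,p,q,u)=(e^tz,e^tp,q,u+t).$$
The action is free and proper, $0$ is a regular value, and $\hat\g\cap\chi(\omega)=0$. We have $M_0=\{z=0\}$ and $\Sigma=\{z=p=0\}$. The space $M_0/G$ is a plane, and $C\cap\sT M_0$ projects onto $\ker(p\,\xd q)$, which is not a field of hyperplanes. Thus $\Sigma$ has to be removed. Note that the intersection of the orbit directions with $\chi(C)$ jumps along $\Sigma$. So the two forms of the rank condition in \cite[Theorem 6.4]{GG}, on $M$ and on $P$, are not equivalent, and the one on $P$ does not suffice.
\end{example}

\section{Reductive actions}

\subsection{Closed orbits and slices}

By a \emph{real reductive group} we mean a subgroup $L$ of finite index in the group of real points of a reductive algebraic group. An \emph{$L$-module} is the restriction of a real rational representation. Compact Lie groups, with all their finite-dimensional real representations, are examples. We use the following facts about an $L$-module $W$; see \cite{Mos,Bir,RS,HS} and the summary in \cite[Section 3]{HSS}.
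\begin{description}
\item[(F1)] For a suitable inner product, the image of $L$ is closed under transposition. In particular, $W$ is completely reducible.
\item[(F2)] Every orbit closure contains exactly one closed orbit. The closed orbits are those which meet the closed cone $\cM$ of vectors of minimal length in their orbits. The space $W\git L$ of closed orbits, with the quotient topology, is the quotient of $\cM$ by a compact group.
\item[(F3)] If the orbit of $w$ is closed, then $L_w$ is real reductive. If, moreover, $w$ lies in an invariant locally closed submanifold $S$, then an invariant neighbourhood of $w$ in $S$ is equivariantly diffeomorphic to $L\times_{L_w}U$, with $w$ corresponding to $[1,0]$. Here $U$ is an invariant neighbourhood of $0$ in an invariant complement of $\sT_w(Lw)$ in $\sT_wS$.
\item[(F4)] There is an invariant homogeneous polynomial $\rho\ge0$ whose zero set is $\{w\mid 0\in\overline{Lw}\}$.
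\end{description}
The polynomial $\rho$ is positive on $\cM\setminus\{0\}$. So the sets $\cM_\ep=\cM\cap\{\rho\le\ep\}$ are compact and shrink to $\{0\}$, and $\cM_\ep$ meets the closure of every orbit in $\{\rho\le\ep\}$. Consequently, the star-shaped sets $W_\ep=\{\rho<\ep\}$ form a basis of invariant neighbourhoods of $0$.

From now on $(M,C)$ is contact and $\mu$ is arbitrary.

\begin{definition}\label{red}
The action of $K$ is \emph{reductive along} $M_\mu$ if the following conditions hold.
\begin{description}
\item[(R1)] The closure in $M_\mu$ of every orbit contains exactly one closed orbit. The space $M_\mu\git K$ of closed orbits is Hausdorff in the quotient topology, and the projection $\sigma:M_\mu\to M_\mu\git K$ maps closed invariant sets to closed sets.
\item[(R2)] If $Ky$ is closed in $M_\mu$, then $L=K_y$ is a real reductive group and $\g$ is an $L$-module. Moreover, for some $L$-module $W$ there is an equivariant local diffeomorphism $e:K\times_LW_\ep\to M$, with $e[1,0]=y$, which is injective on $e^{-1}(M_\mu)$.
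\end{description}
\end{definition}

\begin{example}
(a) An action which is proper on $M_\mu$ is reductive along $M_\mu$. Condition (R1) is standard. The group $L$ is compact, and we put $e[k,w]=k\exp_y(w)$ for an $L$-invariant metric and small vectors $w$ normal to the orbit. Suppose that $e[k_i,w_i]=e[1,w_i']\in M_\mu$ with $w_i,w_i'\to0$. By properness, a subsequence of $(k_i)$ converges to an element of $L$. Along it, $[k_i,w_i]=[1,w_i']$ for large $i$, because $e$ is injective near $[1,0]$. This gives (R2).

(b) Let $K$ be real reductive, let $\g$ be a $K$-module, and let $M$ be an invariant locally closed submanifold of a $K$-module $E$. Suppose that $M_\mu$ contains the closures in $E$ of its orbits, as is the case if $M$ is closed and $\mu=0$. Then (R2) follows from (F3). For a closed invariant $A\subset M_\mu$, the set $\sigma(A)$ is the preimage of the image of $\bar A\cap\cM$ under the continuous injection $M_\mu\git K\to E\git K$. So (R1) follows from (F2). The contact structure is only required to be smooth.
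\end{example}

\subsection{The local model}

Let $L\subset K$ be as in (R2), and let $(V,\omega_V)$ be a symplectic $L$-module. Define $\Phi:V\to\fl^*$ by $\langle\Phi(v),\xi\rangle=\frac12\omega_V(v,\xi v)$. An invariant complement of $\fl$ in $\fk$ gives a splitting $\fk^*=\fl^\circ\oplus\fl^*$, where $\fl^\circ$ is the annihilator of $\fl$. The form
$$\eta_0=\langle\nu+\Phi(v),k^{-1}\xd k\rangle+\tfrac12\omega_V(v,\xd v)+\xd z$$
on $K\times\fl^\circ\times V\times\R$ is invariant and horizontal for the diagonal action of $L$. It therefore defines a $K$-invariant form on
$$Y=K\times_L(\fl^\circ\oplus V\oplus\R),$$
which is contact near the zero section. Let $\rho$ be the polynomial (F4) of the module $\fl^\circ\oplus V\oplus\R$, viewed as a $K$-invariant function on $Y$. We put $Y_\ep=\{\rho<\ep\}$ and
$$\Omega_\ep=\{[k,\nu,v,z]\in Y_\ep\mid \nu=0,\ \Phi(v)=0\}.$$
This is the set of points of $Y_\ep$ at which the $K$-orbit is tangent to $\ker(\eta_0)$.

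\begin{proposition}\label{model}
Let the action be reductive along $M_\mu$, let $Ky$ be a closed orbit in $M_\mu$, and let $L=K_y$ act trivially on $\tau^{-1}(y)$. Then, for some $V$ and all small $\ep$, there is an equivariant immersion $Y_\ep\to M$, sending $[1,0]$ to $y$, which pulls $C$ back to $\ker(\eta_0)$. It maps $\Omega_\ep$ homeomorphically onto an open subset of $M_\mu$ which is a union of fibers of $\sigma$.
\end{proposition}

\begin{proof}
Pull $C$ and the vector fields $\hat\xi$, $\xi\in\g$, back to $T=K\times_LW_\ep$, and write $y$ for $[1,0]$. We shrink $\ep$ when necessary.

\medskip\noindent\emph{An invariant contact form.} Let $\dim T=2r+1$. For a local contact form $\eta$, the value of $\eta\wedge(\xd\eta)^r$ at a point depends only on the value of $\eta$ there. Since $L$ fixes $\tau^{-1}(y)$, it acts with determinant one on $\sT_yT=\fk/\fl\oplus W$. So $T$ has a $K$-invariant volume form $\mathrm{vol}$. The equation $\eta\wedge(\xd\eta)^r=\pm\mathrm{vol}$ selects two opposite covectors at each point, and these form a $K$-invariant double cover of $T$. The cover is trivial over the star-shaped set $W_\ep$, and $L$ preserves each sheet, because it does so over $0$. One of the sheets extends to a $K$-invariant contact form $\eta$ on $T$.

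\medskip\noindent\emph{Passing to the zero level of $K$.} Put $h_\xi=\eta(\hat\xi)$, and choose the complement $\fm$ of $\fk$ in $\fn$ to be $L$-invariant. For small $\ep$, the set $e^{-1}(M_\mu)$ is given by the equations $h_\xi=0$, $\xi\in\fn$. We have $\xd h_\xi=-i_{\hat\xi}\xd\eta$ on $C$. For $\xi,\xi'\in\fn$, the number $\xd\eta_y(\hat\xi,\hat\xi')$ is a fixed nonzero multiple of $\mu([\xi,\xi'])$. Hence $\hat\fm(y)\simeq\fm$ is a symplectic subspace of $C_y$. Moreover, as $\xi$ runs over a basis of $\fm$, the covectors $\xd h_\xi(y)$ are independent on $C_y$ and vanish on $\hat\fk(y)$. They are therefore independent on $W$.

It follows that, for small $\ep$,
$$S=\{w\in W_\ep\mid h_\xi[1,w]=0\text{ for all }\xi\in\fm\}$$
is an $L$-invariant submanifold and $T'=K\times_LS$ is a contact submanifold of $T$. Indeed, $C'_y=C_y\cap\sT_yT'$ is the symplectic orthogonal of $\hat\fm(y)$. The set $e^{-1}(M_\mu)$ consists of the points of $T'$ at which the $K$-orbit is tangent to $C$. By (F3), applied at $0\in S$, we may replace $S$ by an invariant neighbourhood of $0$ in the module $W'=\sT_0S$.

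\medskip\noindent\emph{Comparison with the model.} The subspace $I=\hat\fk(y)\simeq\fk/\fl$ is isotropic in $C'_y$. By complete reducibility, $I$ has an invariant complement $V$ in $I^\perp$ and an invariant Lagrangian complement, isomorphic to $\fl^\circ$, in $V^\perp$. The Reeb vector of $\eta|_{T'}$ at $y$ is fixed by $L$. We thus get an $L$-equivariant isomorphism $\sT_{[1,0]}Y\to\sT_yT'$ which is the identity on $\fk/\fl$ and matches $\eta_0,\xd\eta_0$ with $\eta,\xd\eta$.

On $\fl^\circ\oplus V\oplus\R$, write this isomorphism as $u\mapsto a(u)+b(u)$, where $a$ takes values in the invariant complement of $\fl$ in $\fk$ and $b$ is an isomorphism onto $W'$. It is then the derivative of the equivariant diffeomorphism $[k,u]\mapsto[k\exp a(u),b(u)]$. So we may assume that $\eta$ and $\eta_0$ are defined on the same $Y_\ep$ and agree, together with their exterior derivatives, at the points of the zero section.

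The forms $\eta_t=(1-t)\eta_0+t\eta$, $0\le t\le1$, are contact on an invariant neighbourhood of the zero section. Define $X_t\in\ker(\eta_t)$ by Gray's equation
$$(i_{X_t}\xd\eta_t+\eta-\eta_0)\big|_{\ker(\eta_t)}=0 .$$
This vector field is $K$-invariant and vanishes on the zero section. Its flow up to time one is therefore defined on an invariant neighbourhood of the zero section, is equivariant, and carries $\ker(\eta_0)$ to $\ker(\eta)$. This gives the immersion. By the injectivity in (R2), it identifies $\Omega_\ep$ with an open subset of $M_\mu$.

\medskip\noindent\emph{Saturation.} Fix $\ep_0$ for which this identification holds, and put $A=M_\mu\setminus\Omega_{\ep_0}$. By (R1), $\Omega'=M_\mu\setminus\sigma^{-1}(\sigma(A))$ is an open union of fibers with $y\in\Omega'\subset\Omega_{\ep_0}$. The continuous invariant function $\rho$ is constant on these fibers, and $\Omega_\ep\subset\Omega'$ for small $\ep$. Hence $\Omega_\ep$ is a union of fibers.
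\end{proof}

\subsection{The contact stratification}

\begin{proof}[Proof of Theorem \ref{C}]
If $K_y$ acts nontrivially on $\tau^{-1}(y)$, then every invariant $1$-homogeneous function vanishes over $y$, so $y$ is not semistable. By Theorem \ref{A}(4), this cannot happen for a non-conical $\mu$. Nor can it happen if $K$ preserves a contact form. From now on we assume that it does not happen on closed orbits, so that Proposition \ref{model} applies to all of them.

\medskip\noindent\emph{Step 1. Construction of observables.} Let $f$ be a smooth $K$-invariant function on $Y_\ep$ which vanishes where $\rho>\ep/2$. Let $X_f$ be the $K$-invariant contact vector field with $\eta_0(X_f)=f$. Every orbit in its support meets a fixed compact neighbourhood of $[1,\cM_{\ep/2}]$, so $X_f$ is complete. Its flow is equivariant and therefore preserves $\Omega_\ep$.

The set $\Omega_\ep\cap\{\rho\le\ep/2\}$ is closed in $M_\mu$. Indeed, it is the union of the fibers of $\sigma$ which meet the compact set $\Omega_\ep\cap[1,\cM_{\ep/2}]$, and $M_\mu\git K$ is Hausdorff. We can thus extend the flow to $Z$ by the identity, and its Hamiltonian by zero. The result is an observable $H_f$. Outside the closed set above, the zero vector field is a local generator. Near a point of $\Omega_\ep$, view $Y_\ep$ as a contact submanifold of $M$, choose a contact form extending $\eta_0$, and extend $f$ so that $\xd f$ vanishes on the symplectic normal bundle. The resulting contact vector field extends $X_f$ and is a local generator.

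\medskip\noindent\emph{Step 2. Proof of (1) and (2).} Take for $f$ a function of $\rho$ which equals $1$ where $\rho=0$. Then $H_f$ vanishes nowhere over the fiber $\sigma^{-1}(\sigma(y))$, so $M^s_\mu=M_\mu$. If $\ep$ is small, $H_f$ vanishes over any other given fiber. On the other hand, for $F\in\cA$ the ratio $F/H_f$ is continuous and invariant on $\sigma^{-1}(\sigma(y))$, hence constant. So $\pi$ and $\sigma$ have the same fibers, which proves (1). Assertion (2) follows from Proposition \ref{model}.

\medskip\noindent\emph{Step 3. Isotropy types.} Put
$$Y^0=\{[k,0,v,z]\in Y_\ep\mid v\in V^L\}.$$
A closed subgroup of $L$ with the same dimension and the same number of components as $L$ equals $L$. Hence $Y^0$ is the set of points of $\Omega_\ep$ whose isotropy group is conjugate to $L$, and their orbits are closed. Near $\sigma(y)$, the set of closed orbits of this type is therefore the closed subset $Y^0/K$ of $\sigma(\Omega_\ep)$. It is homeomorphic to an open subset of $V^L\times\R$.

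By complete reducibility, $V^L$ is symplectic, so $\eta_0$ induces the contact form $\xd z+\frac12\omega_V(v,\xd v)$ on $Y^0/K$. In Step 1 take $f$ to be a cut-off function of $\rho$ times an invariant affine function on $\fl^\circ\oplus V\oplus\R$. The flow of $X_f$ preserves $Y^0$ and induces on $Y^0/K$ the contact flow with the Hamiltonian $f$. The velocities of these flows span the tangent space at $\sigma(y)$. So the piece through $\sigma(y)$ contains a neighbourhood of this point in $Y^0/K$.

\medskip\noindent\emph{Step 4. Every observable preserves the isotropy type.} We first show that the linear span $V_0$ of $\Phi^{-1}(0)$ is symplectic. Using the inner product from (F1), write $\omega_V(u,v)=\langle Au,v\rangle$. For $\xi$ in the image of $\fl$ we have $A\xi=-\xi^TA$, and $\xi^T$ lies in the same image. Hence $A^2$ commutes with $\xi$. The operator $\mathsf j=A(-A^2)^{-1/2}$ is thus a complex structure compatible with $\omega_V$, and $\xi\mathsf j=-\mathsf j\xi^T$. It follows that
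$$\omega_V(\mathsf jv,\xi\mathsf jv)=-\omega_V(v,\xi^Tv).$$
So $\mathsf j$ preserves $\Phi^{-1}(0)$, and $V_0$ is a complex, hence symplectic, subspace.

Let now $X$ be a local generator at $y$ of any observable. Its integral curve through $y$ stays in $\Omega_\ep$, so $X(y)\in\fk/\fl\oplus V_0\oplus\R$. Let $u\in V_0$ be the middle component. Choose a contact form $\eta$ near $y$ extending $\eta_0$, and put $h=\eta(X)$. Since $X$ is contact,
$$\xd h_y(v)=-\xd\eta(X(y),v)=-\omega_V(u,v)\qquad\text{for }v\in V.$$
Observables are $K$-invariant. So for $v\in\Phi^{-1}(0)$, $l\in L$ and small $t$, the function $h$ has the same value at $[1,0,tv,0]$ and $[1,0,t\,lv,0]$. Differentiating in $t$, we find that $\omega_V(u,\cdot)$ is $L$-invariant on $V_0$. As $V_0$ is symplectic, $u\in V^L$. This means that $X(y)$ is tangent to $Y^0$.

The description of $Y^0$ by isotropy groups is intrinsic, so the same argument applies at all nearby points of $Y^0$. Thus the flow of $X$ locally preserves $Y^0$. Along every trajectory of an observable in $M[\mu]$, the isotropy type of the closed orbit is therefore locally constant, hence constant. Together with Step 3, this shows that the pieces are the connected components of the sets of closed orbits of a given type. Near $\sigma(y)$, flow maps lift to $Y^0$, and ratios of the observables from Step 3 are coordinates. So the piece is locally the manifold $Y^0/K$. It has odd dimension, and by \eqref{liou} its contact structure is the one found in Step 3.

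\medskip\noindent\emph{Step 5. Local finiteness.} The vectors $w\in\Phi^{-1}(0)\times\R$ with $\rho(w)<\ep$ and a closed $L$-orbit form a semialgebraic set. By Hardt's triviality theorem \cite[Section 9.3]{BCR}, it is a finite union of connected semialgebraic sets on which the dimension and the number of components of $L_w$ are constant. By (R2) at $[1,w]$, the isotropy groups of nearby points of $M_\mu$ are conjugate in $K$ to subgroups of $L_w$. So the isotropy type is locally constant on each of our finitely many sets, and each of them is mapped into a single piece. Hence only finitely many pieces meet $\sigma(\Omega_\ep)$.
\end{proof}

\begin{example}
Let $M=\R^{2n+1}$, $n\ge3$, with the contact form $\xd z-p_i\,\xd q^i$, and let the group of positive reals act by $a\cdot(z,p,q)=(z,a^{-1}p,aq)$. The level $M_0=\{p_iq^i=0\}$ is singular, the action on it is not proper, and the orbit space is not Hausdorff. Each closed orbit contains exactly one point with $|p|=|q|$. So $M[0]$ is the product of $\R$ with the open cone over the manifold of orthonormal $2$-frames in $\R^n$. It has two pieces, which are contact manifolds of dimensions $1$ and $2n-1$.
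\end{example}

\section{Conclusions and outlook}

Once the orbit space is replaced by the quotient which the reduced dynamics can distinguish, contact reduction needs no assumption on the action or on the momentum. The result is always a Hausdorff space with a locally trivial partition into contact and locally conformally symplectic manifolds. It is the usual quotient for free and proper actions on contact manifolds, and it is a stratified contact space in the setting of Theorem \ref{C}.

In general the reduced space may be small. It has at most one point if $K$ has a dense orbit in $M_\mu$, and for a conical $\mu$ we do not assert that semistable points exist. We also make no claim about Whitney conditions in Theorem \ref{C}. It would be interesting to know which actions with non-reductive isotropy groups still have a locally finite family of contact pieces.

\end{document}
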